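\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cO{\mathcal{O}}
\def\fb{\mathfrak{b}}
\def\fB{\mathfrak{B}}
\def\fh{\mathfrak{h}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fp{\mathfrak{p}}
\def\ep{\varepsilon}
\def\tF{\widetilde{F}}
\def\hsigma{\widehat{\sigma}}
\def\Ml{\text{{\sf $A$-GrMod$_{\theta}$}}}
\def\Mlam{\text{{\sf $A$-GrMod$_{\theta}^{\lambda}$}}}
\def\DMod{\text{{\sf $\mathcal{D}$-Mod}}}
\def\btors{\text{{\sf $\mathfrak{b}$-Tors}}}
\def\Btors{\text{{\sf $\mathfrak{B}$-Tors}}}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Lie}{Lie}
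\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{$\cD$-modules on Arbitrary Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal toric variety over any field, and let $A$ be the ring of differential operators on its homogeneous coordinate ring. We prove that modules over the sheaf of differential operators on $X$ are equivalent to graded $A$-modules satisfying the Euler equations, modulo torsion with respect to an explicit finite set of monomials in the variables and their derivatives. This torsion agrees with torsion for the irrelevant ideal exactly when $X$ is simplicial. In characteristic zero, we compute characteristic varieties under the equivalence, determine the twists for which it persists, and extend it to quotients of smooth varieties by diagonalizable groups.
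\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the normal toric variety of dimension $n$ over a field $k$ defined by a fan $\Delta$ with primitive ray generators $v_1,\dotsc,v_d$. Its homogeneous coordinate ring $S=k[x_1,\dotsc,x_d]$ is graded by $\Cl(X)$ and contains the irrelevant ideal $\fb=(x^{\hsigma}:\sigma\in\Delta)$, where $x^{\hsigma}=\prod_{v_i\notin\sigma}x_i$. Cox~\cite{cox} attaches a sheaf $\tF$ on $X$ to each graded $S$-module $F$. Let $A$ be the ring of differential operators on $S$. We denote by $\Ml$ the category of graded left $A$-modules on which the Euler operators act as prescribed by the grading [see \eqref{eq:euler}]. We denote by $\DMod$ the category of quasi-coherent left modules over Grothendieck's sheaf $\cD$ of differential operators on $X$. Our starting point is the main result of \cite{mstw}.

\begin{theorem*}[Musta\c{t}\v{a}--Smith--Tsai--Walther]
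If $X$ is smooth and $k$ is algebraically closed of characteristic zero, then $F\mapsto\tF$ identifies $\DMod$ with the quotient of $\Ml$ by the subcategory $\btors$ of $\fb$-torsion modules.
\end{theorem*}

We remove the hypotheses on both $X$ and $k$. The statement has to change. For the affine quadric cone with $v_1+v_2=v_3+v_4$, we have $\fb=S$ and the variables have degrees $1,1,-1,-1$. The object $A/A(\partial_1,\partial_2,x_3,x_4)$ of $\Ml$ is concentrated in degrees at least $2$, so its sheaf is zero. The module $A/A(x_1,x_2,x_3,x_4)$ has smaller support and a nonzero sheaf. Hence no ideal of $S$ can take over the role of $\fb$.

The correct replacement involves derivatives. For $\sigma\in\Delta$, let $\cE(\sigma)$ be the set of $\ep\in\{\pm1\}^d$ such that $\ep_i=1$ for $v_i\notin\sigma$ and some linear form $m$ satisfies $\ep_i\langle m,v_i\rangle>0$ for all $v_i\in\sigma$. We call these sign vectors \emph{admissible} and set
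\[
z^{\ep}=\prod_{\ep_i=1}x_i\prod_{\ep_i=-1}\partial_i \, .
\]
In characteristic zero, $F$ is \emph{$\fB$-torsion} if $z^\ep$ acts locally nilpotently on $F$ for every admissible $\ep$. To allow for divided powers, let $A[c]\subset A$ be the space of operators that shift the exponents of monomials by $c\in\ZZ^d$. Over any field, $F$ is $\fB$-torsion if
\begin{equation}\label{eq:torsion}
A[\ell\ep]\cdot f=0\quad\text{for }\ell\gg0,
\end{equation}
whenever $\sigma\in\Delta$, $\ep\in\cE(\sigma)$ and $f\in F_{x^{\hsigma}}$. These modules form the full subcategory $\Btors$ of $\Ml$.

\begin{theorem}\label{thm:main}
For every toric variety $X$ over every field, the functor $F\mapsto\tF$ induces an equivalence
\[
\Ml/\Btors\;\cong\;\DMod \, .
\]
Moreover, $\Btors=\btors$ if and only if $X$ is simplicial.
\end{theorem}

Thus the theorem of \cite{mstw} holds verbatim precisely for the simplicial toric varieties, in every characteristic. The analogue for right modules also holds, and it follows that left and right $\cD$-modules form equivalent categories on any toric variety.

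For our remaining results, $k$ is algebraically closed of characteristic zero. Let $T=\Hom(\Cl(X),k^*)$, and let $\fB\subset\gr A=k[x,\xi]$ be the squarefree monomial ideal generated by the symbols of the $z^\ep$ with $\ep$ admissible. The characteristic variety of a coherent $\cD$-module is a closed subset of $\Spec_X\gr\cD$.

\begin{theorem}\label{thm:char}
Let $F\in\Ml$ be finitely generated. Then $\tF$ is coherent, and the following hold.
\begin{enumerate}
\item The variety $\Ch(\tF)$ is the closure of the geometric quotient of $\Ch(F)\setminus\Var(\fB)$ by $T$. In particular, $\tF=0$ if and only if $\Ch(F)\subseteq\Var(\fB)$.
\item If $F\neq0$ has no nonzero $\fB$-torsion submodule, then $\Ch(\tF)$ is the good quotient of $\Ch(F)\setminus\Var(\fb)$ by $T$, and $\dim\tF=\dim F-d+n$.
\end{enumerate}
\end{theorem}

This extends Theorems~1.2 and~5.10 of \cite{mstw}. We also give a necessary and sufficient numerical condition for Theorem~\ref{thm:main} to hold for a sheaf of twisted differential operators (Theorem~\ref{thm:twist}). Finally, we obtain a version for nontoric quotients (Theorem~\ref{thm:quot}).

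Several earlier works are close to ours. The possibility of treating simplicial varieties by retaining only the degrees in $\Pic(X)$ is noted in \cite{mstw}. For $\cO$-modules on nonsimplicial varieties, Berkesch, Erman and Favero~\cite{bef} likewise pass to subrings of $S$. Here $A$ is unchanged. In characteristic zero, the presentation of $\cD$ is due to Musson~\cite{musson1,musson2}; see also Jones~\cite{jones}. Weighted projective spaces and stacks are studied in \cite{vdb,er}. Musson and Van den Bergh~\cite{mvdb} use hyperplane arrangements to describe weight modules, simplicity and Morita equivalences for torus invariants of the Weyl algebra. In characteristic zero, the simplicial case of Theorem~\ref{thm:main} can be extracted from their work, and Lemma~\ref{lem:unit} is a characteristic-free form of their method.

Bellamy and Kuwabara~\cite{bk} prove a localization theorem on smooth hypertoric varieties. McGerty and Nevins~\cite{mn} give sufficient conditions for the vanishing of the invariants of modules whose characteristic variety is unstable for a fixed character. Theorem~\ref{thm:char} identifies all the modules without invariants in our setting. Its main point is that every component of $\Ch(\tF)$ meets the geometric quotient. For \emph{simple} modules over suitable quantizations, Losev~\cite[Theorem~1.1]{losev} proves that every component meets the open symplectic leaf determined by the annihilator. We need arbitrary coherent modules and give a separate argument.

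Section~2 fixes notation, and Section~3 presents $\cD$ in terms of $A$ over any field. Theorem~\ref{thm:main} is proved in Section~4 and Theorem~\ref{thm:char} in Section~5. Section~6 treats twists and other quotients.

\section{Background}

Until the end of Section~4, the field $k$ is arbitrary.

\subsection*{Toric varieties}
The fan $\Delta$ lies in $N\otimes\RR$, where $N\cong\ZZ^n$ has dual lattice $M$. If the rays do not span $N\otimes\RR$, we append to the list $v_1,\dotsc,v_d$ a basis of a complement to their saturated span in $N$. The added vectors lie in no cone. In all cases there is an exact sequence
\[
0\longrightarrow M\xrightarrow{\ \iota\ }\ZZ^d\longrightarrow\Cl(X)\longrightarrow0,\qquad \iota(m)_i=\langle m,v_i\rangle \, .
\]
For $c\in\ZZ^d$, we write $\bar c$ for its class and $c=c^+-c^-$ for its decomposition into positive and negative parts. We abbreviate $v_i\in\sigma$ to $i\in\sigma$, and a subscript $\sigma$ on a module or ring denotes localization at $x^{\hsigma}$. The chart $U_\sigma$ has coordinate ring $k[\sigma^\vee\cap M]=(S_\sigma)_0$, and $\tF(U_\sigma)=(F_\sigma)_0$.

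A \emph{chamber} of $I\subseteq\{1,\dotsc,d\}$ is a vector $\ep\in\{\pm1\}^I$ such that some $m\in M$ satisfies $\ep_i\langle m,v_i\rangle>0$ for all $i\in I$. Thus $\cE(\sigma)$ is in bijection with the chambers of $\sigma$. A \emph{circuit} of $\Delta$ is a nonzero integer relation $\sum c_iv_i=0$ of minimal support among the rays of a single cone. By strict convexity, every nonzero relation among the rays of a cone has entries of both signs. The fan is simplicial exactly when it has no circuits.

\subsection*{Weyl algebra}
The ring $A$ has as an $S$-basis the divided powers $\partial^{[b]}$, $b\in\NN^d$, which send $x^q$ to $\binom qb x^{q-b}$. It is graded by $\ZZ^d$, with pieces $A[c]$, and hence by $\Cl(X)$. The commutative ring $W=A[0]$ has basis $\binom\theta b=x^b\partial^{[b]}$, where $\theta_i=x_i\partial_i$. We view $g\in W$ as the function on $\ZZ^d$ for which $g$ sends $x^q$ to $g(q)x^q$. Then $g(\theta)x^c=x^cg(\theta+c)$. Every integer-valued polynomial defines an element of $W$. In characteristic zero, $W=k[\theta_1,\dotsc,\theta_d]$. In characteristic $p$, Lucas' theorem identifies $W$ with the ring of locally constant functions $\ZZ_p^d\to k$.

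For $j\in\ZZ$, let $\fn_{i,j}\subset W$ be the ideal of functions vanishing on $\{q_i=j\}$. If $j<j'$, the function $\binom{\theta_i-j}{j'-j}$ shows that
\begin{equation}\label{eq:comax}
\fn_{i,j}+\fn_{i,j'}=W \, .
\end{equation}
In one variable, the $\binom\theta b$ with $b\geq r$ span the functions vanishing at $0,\dotsc,r-1$. Taking tensor products gives
\begin{equation}\label{eq:J}
A_\sigma[c]=x^cJ_\sigma(c),\qquad J_\sigma(c)=\prod_{i\in\sigma}\ \prod_{0\leq j<-c_i}\fn_{i,j} \, .
\end{equation}
In particular, $A_\sigma[\ell\ep]=A[\ell\ep]$ for $\ep\in\cE(\sigma)$ and $\ell\geq0$. For $\ep\in\{\pm1\}^I$, put
\[
\fh(\ep,\ell)=\prod_{\ep_i=1}\ \prod_{-\ell\leq j<0}\fn_{i,j}\cdot\prod_{\ep_i=-1}\ \prod_{0\leq j<\ell}\fn_{i,j} \, .
\]
Multiplying out \eqref{eq:J}, we obtain
\begin{align}
A_\sigma[c']\,A_\sigma[c]&=A_\sigma[c+c']&&\text{if $c_ic_i'\geq0$ for all $i\in\sigma$,}\label{eq:conform}\\
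A_\sigma[-\ell\ep]\,A_\sigma[\ell\ep]&=\fh(\ep|_\sigma,\ell)&&\text{for $\ep\in\{\pm1\}^d$.}\label{eq:opposite}
\end{align}
In characteristic zero, $A[\ell\ep]=W(z^\ep)^\ell$. For $\ep\in\cE(\sigma)$, the element $x^{\hsigma}$ is a product of some of the commuting factors of $z^\ep$. So the two definitions of $\fB$-torsion in the introduction agree.

\subsection*{$\cD$-modules}
For $a\in\Cl(X)$, let $K_a\subset W$ be the ideal of functions vanishing on $\{q\in\ZZ^d:\bar q=a\}$. The category $\Ml$ consists of the $\Cl(X)$-graded left $A$-modules $F$ with
\begin{equation}\label{eq:euler}
K_a\cdot F_a=0\quad\text{for all }a\in\Cl(X) \, .
\end{equation}
It is closed under graded subquotients, direct sums and the localizations $F\mapsto F_\sigma$. We identify $\Hom(\Cl(X),\ZZ)$ with the group of integer relations $u$ among the $v_i$ and set $\theta_u=\sum u_i\theta_i$. In characteristic zero, $K_a$ is generated by the $\theta_u-\langle u,a\rangle$, so \eqref{eq:euler} is the condition of \cite{mstw}.

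The sheaf $\cD$ is quasi-coherent, so $\cD$-modules on an affine open set $U$ correspond to $\cD(U)$-modules. On a singular variety, this notion differs from the one defined by embedding in a smooth variety, which we do not consider.

\section{Sheaves of Differential Operators}

An operator in $(A_\sigma)_0$ preserves $(S_\sigma)_0$, which gives a ring homomorphism $\varphi_\sigma\colon(A_\sigma)_0\to\cD(U_\sigma)$. The following is Musson's theorem \cite{musson1} in characteristic zero. We follow the weight space computation of \cite{jones} and \cite[\S3]{mstw}, adding the case of positive characteristic.

\begin{proposition}\label{prop:musson}
The map $\varphi_\sigma$ is surjective with kernel $(A_\sigma)_0K_0$.
\end{proposition}

\begin{proof}
The ring of differential operators on $k[M]$ is $\bigoplus_{m\in M}y^mW'$, where $W'$ is the ring of functions on $M\cong\ZZ^n$ analogous to $W$. The operators preserving $k[\sigma^\vee\cap M]$ form $\cD(U_\sigma)$. Therefore $\cD(U_\sigma)=\bigoplus y^mI(m)$, where $I(m)$ is the ideal of functions vanishing on
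\[
Y(m)=\{q\in\sigma^\vee\cap M: q+m\notin\sigma^\vee\} \, .
\]
This set lies in the union of the lattice hyperplanes
\begin{equation}\label{eq:hyper}
\{q\in M:\langle q,v_i\rangle=j\},\qquad i\in\sigma,\quad 0\leq j<-\langle m,v_i\rangle \, .
\end{equation}
Conversely, let $q$ lie on one of them. Choose $m_0\in M$ vanishing on $v_i$ and positive on the other rays of $\sigma$. Then $q+rm_0\in Y(m)$ for $r\gg0$. For $g\in W'$, the function $r\mapsto g(q+rm_0)$ is polynomial or periodic. Hence $I(m)$ is exactly the ideal of functions vanishing on the hyperplanes \eqref{eq:hyper}. Since $v_i$ is primitive, each of them is dense in the corresponding hyperplane of $M\otimes k$ in characteristic zero, and of $M\otimes\ZZ_p$ in characteristic $p$.

Let $\rho\colon W\to W'$ be restriction along $\iota$, so that $\Ker\rho=K_0$. The map $\varphi_\sigma$ sends $x^{\iota(m)}g$ to $y^m\rho(g)$. Writing $J=J_\sigma(\iota(m))$, we must show that $\rho(J)=I(m)$ and $J\cap K_0=JK_0$.

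In characteristic zero, $\rho$ is surjective and $J$ is generated by the product $h$ of the $\theta_i-j$ over the pairs in \eqref{eq:hyper}. The factors of $\rho(h)$ define distinct hyperplanes, so $\rho(h)$ generates $I(m)$. Since $K_0$ is prime and $h\notin K_0$, we also have $J\cap K_0=JK_0$.

In characteristic $p$, the map $\iota$ embeds $M\otimes\ZZ_p$ as a closed subset of $\ZZ_p^d$, so $\rho$ is again surjective. An ideal of locally constant functions on a profinite set is generated by idempotents and, by compactness, is determined by its zero set. The first property gives $J\cap K_0=JK_0$, and the second gives $\rho(J)=I(m)$.
\end{proof}

The maps $\varphi_\sigma$ are compatible with restriction to faces, and $K_0$ annihilates $(F_\sigma)_0$ for $F\in\Ml$. Consequently, $F\mapsto\tF$ is an exact functor from $\Ml$ to $\DMod$.

\section{$\cD$-modules}

We first find the kernel of this functor and then construct its right adjoint. The next lemma is where the strict convexity of the cones enters.

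\begin{lemma}\label{lem:unit}
Let $I$ index a set of rays of a cone of $\Delta$. For every $\ell\geq1$, we have
\[
K_0+\sum_{\ep}\fh(\ep,\ell)=W \, ,
\]
where $\ep$ runs over the chambers of $I$.
\end{lemma}

\begin{proof}
Let $\fm\supseteq K_0$ be a maximal ideal of $W$. Let $I'$ be the set of $i\in I$ such that $\fm\supseteq\fn_{i,q_i}$ for some integer $q_i$. This integer is unique by \eqref{eq:comax}. For $i\in I'$, set $\ep_i=1$ if $q_i\geq0$ and $\ep_i=-1$ otherwise.

We claim that $\ep$ is a chamber of $I'$. If not, Gordan's theorem of the alternative gives a nonzero integer relation $\sum_{i\in I'}c_iv_i=0$ with $\ep_ic_i\geq0$ for all $i$. Each $c_iq_i$ is nonnegative. Some $c_i$ is negative, so $r=\sum c_iq_i$ is positive. The function $g=\binom{\sum c_i\theta_i}{r}$ vanishes on $\iota(M)$, and so $g\in K_0$. On the other hand, $g\equiv1$ modulo $\sum_{i\in I'}\fn_{i,q_i}$. Thus $1\in\fm$, which is absurd.

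Perturbing a linear form that realizes $\ep$, we extend $\ep$ to a chamber of $I$. No factor of $\fh(\ep,\ell)$ is contained in $\fm$, so neither is $\fh(\ep,\ell)$.
\end{proof}

\begin{proposition}\label{prop:kernel}
Let $F\in\Ml$ and $\sigma\in\Delta$. Then $(F_\sigma)_0=0$ if and only if \eqref{eq:torsion} holds for all $\ep\in\cE(\sigma)$ and $f\in F_\sigma$. In particular, $\tF=0$ if and only if $F$ is $\fB$-torsion.
\end{proposition}

\begin{proof}
Suppose that $(F_\sigma)_0=0$. Let $f\in(F_\sigma)_a$, and let $m\in M$ realize $\ep\in\cE(\sigma)$. Choose $c\in\ZZ^d$ of class $-a$. After adding a large multiple of $\iota(m)$, we have $\ep_ic_i>0$ for all $i\in\sigma$. For $\ell\geq\max|c_i|$, equation \eqref{eq:conform} yields
\[
A[\ell\ep]f=A_\sigma[\ell\ep-c]\,A_\sigma[c]f\subseteq A_\sigma\cdot(F_\sigma)_0=0 \, .
\]

Conversely, suppose that $f\in(F_\sigma)_0$ satisfies \eqref{eq:torsion} for all $\ep\in\cE(\sigma)$. For large $\ell$, equation \eqref{eq:opposite} shows that $\fh(\ep,\ell)f=0$ for every chamber $\ep$ of $\sigma$. Also $K_0f=0$, so Lemma~\ref{lem:unit} gives $f=0$.
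\end{proof}

In \cite{mstw}, the adjoint is built by tensoring with the line bundles $\cO(a)$. These sheaves need not be invertible here, and we use coinduction instead.

\begin{proposition}\label{prop:adjoint}
The functor $F\mapsto\tF$ has a right adjoint $\Gamma\colon\DMod\to\Ml$, and the counit $\Gamma(\cF)^\sim\to\cF$ is an isomorphism.
\end{proposition}

\begin{proof}
For $\cF\in\DMod$ and $\sigma\in\Delta$, define a graded $A_\sigma$-module $C^\sigma$ by
\[
C^\sigma_a=\Hom_{(A_\sigma)_0}\big((A_\sigma)_{-a},\cF(U_\sigma)\big),\qquad(\delta\psi)(\delta')=\psi(\delta'\delta) \, .
\]
If $g\in K_a$ and $\delta\in A_\sigma[c]$ with $\bar c=-a$, then $\delta g=g(\theta-c)\delta$ and $g(\theta-c)\in K_0$. Hence $\psi(\delta g)=0$ for $\psi\in C^\sigma_a$, and $C^\sigma\in\Ml$. The adjunctions for localization and coinduction, together with Proposition~\ref{prop:musson}, give
\[
\Hom(F,C^\sigma)=\Hom_{(A_\sigma)_0}\big((F_\sigma)_0,\cF(U_\sigma)\big)=\Hom_{\cD}\big(\tF|_{U_\sigma},\cF|_{U_\sigma}\big) \, .
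\]
For a face $\tau$ of $\sigma$, restriction of morphisms therefore defines a map $C^\sigma\to C^\tau$. Using the differences of these maps, set
\[
\Gamma(\cF)=\Ker\Big(\bigoplus_\sigma C^\sigma\longrightarrow\bigoplus_{\sigma,\sigma'}C^{\sigma\cap\sigma'}\Big) \, .
\]
Morphisms of sheaves glue, so $\Hom(F,\Gamma(\cF))=\Hom_\cD(\tF,\cF)$.

Since $x^{\hsigma}$ is invertible on $C^\sigma$ and $C^\sigma_0=\cF(U_\sigma)$, the sheaf of $C^\sigma$ is the direct image of $\cF|_{U_\sigma}$ in $X$. The map $C^\sigma\to C^\tau$ induces the identity over $U_\tau$, so it induces the restriction map between the direct images. By exactness and the sheaf axiom, the counit is an isomorphism.
\end{proof}

It remains to compare the two kinds of torsion. For this we use the following observation.

\begin{lemma}\label{lem:circuit}
If $c$ is a circuit and $\ep$ is admissible, then $\ep_ic_i<0$ for some $i$.
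\end{lemma}

\begin{proof}
Let $c$ be supported in $\sigma$, let $m$ realize $\ep\in\cE(\sigma')$, and suppose that all $\ep_ic_i\geq0$. The $v_i$ with $c_i<0$ lie in the face $\sigma\cap\sigma'$ of $\sigma$. Since $\sum c_i^+v_i=\sum c_i^-v_i$, so do those with $c_i>0$. Then $0=\sum c_i\langle m,v_i\rangle>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An exact functor between abelian categories which has a right adjoint with invertible counit identifies its target with the quotient by its kernel \cite[III.2, Proposition~5]{gabriel}. The equivalence thus follows from Propositions~\ref{prop:kernel} and~\ref{prop:adjoint}.

Clearly $\btors\subseteq\Btors$. If $\sigma$ is simplicial, all sign vectors on $\sigma$ are chambers, and \eqref{eq:comax} gives $\sum_\ep\fh(\ep,\ell)=W$. By \eqref{eq:opposite}, every $\fB$-torsion module then has $F_\sigma=0$. So the two subcategories agree when $X$ is simplicial.

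Otherwise, let $c$ be a circuit supported in a cone $\sigma$. Put $F=\bigotimes_iF^{(i)}$, where
\begin{equation}\label{eq:example}
F^{(i)}=\begin{cases}k[x_i]&\text{if }c_i>0,\\ k[x_i^{\pm1}]/k[x_i]&\text{if }c_i<0,\\ k[x_i^{\pm1}]&\text{if }c_i=0.\end{cases}
\end{equation}
As a graded subquotient of the Laurent polynomial ring, $F$ lies in $\Ml$. It is not $\fb$-torsion, because $F=F_\sigma$. Given $\ep\in\cE(\sigma')$, choose $i$ with $\ep_ic_i<0$. If $c_i>0$, then $i\in\sigma'$, and the exponents of $x_i$ in $F_{\sigma'}$ are nonnegative. If $c_i<0$, these exponents are negative. In both cases $A[\ell\ep]$ kills any given monomial for large $\ell$, so $F$ is $\fB$-torsion.
\end{proof}

\begin{corollary}
Right $\cD$-modules are equivalent to graded right $A$-modules $G$ with $G_aK_{-a}=0$ for all $a$, modulo those satisfying the right-hand version of \eqref{eq:torsion}. The categories of left and right $\cD$-modules on $X$ are equivalent.
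\end{corollary}

\begin{proof}
Exchange the sides in Propositions~\ref{prop:kernel} and~\ref{prop:adjoint}. The ideals that now occur are $A_\sigma[\ell\ep]A_\sigma[-\ell\ep]=\fh(-\ep|_\sigma,\ell)$, and the chambers of $\sigma$ are stable under negation. This proves the first assertion. For the second, as in \cite[\S4]{mstw}, use the anti-involution of $A$ that fixes $S$ and multiplies $\partial^{[b]}$ by $(-1)^{|b|}$. It preserves each $A[c]$ and sends $g(\theta)$ to $g(-\theta-\mathbf 1)$, where $\mathbf 1=(1,\dotsc,1)$. After shifting degrees by the class of $\mathbf 1$, it exchanges the two Euler conditions and the two torsion conditions.
\end{proof}

\section{The Characteristic Variety}

From now on, $k$ is algebraically closed of characteristic zero. Differential operators are filtered by order, and the dimension of a module is that of its characteristic variety. Let $S'=\gr A=k[x,\xi]$, and let $\fp\subset S'$ be generated by the symbols $\sum u_ix_i\xi_i$ of the $\theta_u$.

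In the proof of Proposition~\ref{prop:musson}, the order of $y^mg$ is the degree of the polynomial $g$. Moreover, $\deg\rho(h)=\deg h$, and every element of $W'$ has a preimage of the same degree in $W$. It follows that the order filtration on $\cD(U_\sigma)$ is the quotient filtration and that $\gr\cD(U_\sigma)=(S'_\sigma/\fp S'_\sigma)_0$, as in \cite{musson1}. We obtain a good quotient by $T$,
\[
\pi\colon Z=\Var(\fp)\setminus\Var(\fb)\longrightarrow T^*X:=\Spec_X\gr\cD \, .
\]
Give a finitely generated $F\in\Ml$ a good filtration by graded subspaces. Then $\fp$ annihilates $\gr F$. The induced filtration on $\tF$ satisfies $\gr\tF(U_\sigma)=((\gr F)_\sigma)_0$, which is finitely generated because $T$ is reductive. Hence $\tF$ is coherent and $\Ch(\tF)\subseteq\pi(\Ch(F)\cap Z)$.

\begin{lemma}\label{lem:free}
The set $V=Z\setminus\Var(\fB)$ is the preimage of an open set $\Omega\subseteq T^*X$, and $V\to\Omega$ is a principal $T$-bundle. Furthermore,
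\[
\Ch(F)\cap V=\pi^{-1}\big(\Ch(\tF)\cap\Omega\big) \, .
\]
\end{lemma}

\begin{proof}
Let $m$ realize $\ep\in\cE(\sigma)$ and put $c=\iota(m)$. Inverting the symbol of $z^\ep$ in $S'$ is the same as inverting, in $S'_\sigma$, the degree zero monomial $\prod_{i\in\sigma}x_i^{c_i^+}\xi_i^{c_i^-}\prod_{i\notin\sigma}x_i^{c_i}$. So $V$ is saturated. The resulting localization contains a unit in every degree. Its spectrum is therefore a principal $T$-bundle over the spectrum of its degree zero part, and each graded module is induced from degree zero.
\end{proof}

We must show that every component of $\Ch(\tF)$ meets $\Omega$. We work at its generic point, by microlocalization; see \cite{avv}. Call a $k[\hbar]$-algebra $R$ a \emph{quantization} if $\hbar$ is a central nonzerodivisor and $\bar R=R/\hbar R$ is commutative and Noetherian. For a prime $P$ of $\bar R$, the elements with image outside $P$ form an Ore set in each $R/\hbar^jR$. The inverse limit of the localizations is an $\hbar$-adically complete quantization $\widehat R_P$ of $\bar R_P$. The same construction takes a finitely generated $\hbar$-torsion-free module $L$ to a complete $\hbar$-torsion-free $\widehat R_P$-module with reduction $(L/\hbar L)_P$. We also use Gabber's theorem \cite{gabber}: for such an $L$, the minimal primes in the support of $L/\hbar L$ are closed under the Poisson bracket induced on $\bar R$ by $\hbar^{-1}[\ ,\ ]$.

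The local statement is as follows.

\begin{theorem}\label{thm:micro}
Let $R$ be the Rees algebra of $\cD(U_\sigma)$ and let $P$ be a prime of $\gr\cD(U_\sigma)$. Suppose that $\widehat R_P$ has a nonzero, $\hbar$-adically complete, $\hbar$-torsion-free module $L$ such that $L/\hbar L$ has finite length. Then $P\in\Omega$.
\end{theorem}

If two matrices satisfy $[\vartheta,t]=t$, then $t$ is nilpotent. The proof of Theorem~\ref{thm:micro} rests on a version of this fact with noncommuting coefficients.

\begin{lemma}\label{lem:nil}
Let $E$ be an $\hbar$-adically complete quantization. Let $L$ be a finitely generated $\hbar$-torsion-free $E$-module such that $L/\hbar L$ has finite length. Suppose that $t,\vartheta\in\End_E(L)$ satisfy $[\vartheta,t]=r\hbar t$ for a nonzero integer $r$, and that $\vartheta$ is nilpotent on $L/\hbar L$. Then $t$ is nilpotent.
\end{lemma}

\begin{proof}
The ring $E$ is Noetherian and its finitely generated modules are complete. Put $Q=L[\hbar^{-1}]$. A \emph{lattice} in an $E[\hbar^{-1}]$-subquotient of $Q$ is a finitely generated $E$-submodule that generates it. Any two lattices are commensurable, so they have an additive index
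\[
[L':L'']=\operatorname{length}\frac{L'}{L'\cap L''}-\operatorname{length}\frac{L''}{L'\cap L''} \, .
\]
For an automorphism $s$, the number $[L':sL']$ does not depend on $L'$. In particular, $[L':\hbar L']$ is an invariant of the subquotient. It is additive in exact sequences and positive on nonzero subquotients. Hence $Q$ has finite length over $E[\hbar^{-1}]$.

Suppose that $t$ is not nilpotent. For large $j$, the module $t^jQ$ is nonzero and stable under $\vartheta$, and $t$ is bijective on it. Replace $Q$ by a minimal nonzero $E[\hbar^{-1}]$-submodule of $t^jQ$ stable under $t$ and $\vartheta$, and replace $L$ by $L\cap Q$. The hypotheses persist, and $t$ is now an automorphism of $Q$. Set
\[
\mu=[L:\hbar L]>0,\qquad\nu=[L:tL],\qquad s=\hbar^{-\nu}t^\mu \, .
\]
Then $[L':sL']=0$ for every lattice $L'$, and $[\vartheta,s]=\mu r\hbar s$.

The first step is to find a lattice preserved by $s^{\pm1}$. Let $Q^\pm$ be the set of $f\in Q$ such that $\{s^{\pm j}f:j\geq0\}$ lies in a lattice. These submodules are stable under $t$, and also under $\vartheta$ because $s^j\vartheta=(\vartheta-j\mu r\hbar)s^j$. So each of them is $0$ or $Q$.

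Assume that both vanish. The lattices $L_b=\bigcap_{0\leq j\leq b}s^{-j}L$ then decrease to $0$. For each $e$, their images in the finite length module $L/\hbar^eL$ stabilize. The stable images form a surjective inverse system whose limit is $\bigcap_b L_b=0$, since each $L_b$ is open in the complete module $L$. Thus $L_b\subseteq\hbar L$ for large $b$. The same holds with $s^{-1}$ in place of $s$; fix $b$ large enough for both.

Take $f\neq0$ and let $a_j$ be the least integer with $\hbar^{a_j}s^jf\in L$. The two inclusions say that each $a_j$ is strictly smaller than one of the $b$ terms after it, and strictly smaller than one of the $b$ terms before it. By the first property, there is a least $j>b$ with $a_j>\max(a_0,\dotsc,a_b)$. This $j$ violates the second property.

Therefore $Q^+=Q$ or $Q^-=Q$. For the corresponding sign, $L'=\sum_{j\geq0}s^{\pm j}L$ is a lattice with $s^{\pm1}L'\subseteq L'$. The index is zero, so $sL'=L'$.

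The second step is to apply Gabber's theorem. Since $\vartheta$ preserves $L$, the sum $L''=\sum_{j\geq0}\vartheta^jL'$ is a lattice. It is stable under $\vartheta$ and $s^{\pm1}$. Powers of $\vartheta$ carry $L$ into $\hbar^eL$ for arbitrarily large $e$, so $\vartheta$ is nilpotent on $L''/\hbar L''$. Regard $L''$ as a module over the quantization of $\bar E[s^{\pm1},\vartheta]$ obtained by adjoining to $E$ elements $s^{\pm1},\vartheta$ that centralize $E$ and satisfy $[\vartheta,s]=\mu r\hbar s$.

Let $\mathfrak q$ be a minimal prime in the support of $L''/\hbar L''$. It contains $\vartheta$, and $\bar E[s^{\pm1},\vartheta]/\mathfrak q$ is a finite extension of a residue field of $\bar E$. Lift the minimal polynomial of $s$ over that field to $g\in\bar E[s]$. Then $g\in\mathfrak q$, while $\{\vartheta,g\}=\mu r\,sg'(s)\notin\mathfrak q$ by separability. This contradicts Gabber's theorem.
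\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:micro}]
The degree zero monomials of $S'_\sigma$ whose images lie outside $P$ are closed under multiplication. Choose one, $f$, involving the largest set of variables $x_i,\xi_i$ with $i\in\sigma$. Let $I$ be the set of $i\in\sigma$ for which $f$ involves neither $x_i$ nor $\xi_i$. Every degree zero monomial involving $x_i$ or $\xi_i$ with $i\in I$ lies in $P$.

Suppose that $I=\emptyset$, and let $\iota(m)$ be the $\ZZ^d$-degree of $f$. If $i\in\sigma$ and $\langle m,v_i\rangle=0$, then $f$ involves both $x_i$ and $\xi_i$. A small generic perturbation of $m$ thus gives $\ep\in\cE(\sigma)$ such that the symbol of $z^\ep$ divides $f$ in $S'_\sigma$. Hence $P\in\Omega$. We now assume that $I\neq\emptyset$ and derive a contradiction.

The Rees algebra $A_\hbar$ of $A$ is generated over $k[\hbar]$ by the $x_i$ and $\xi_i=\hbar\partial_i$. For $i\in\sigma\setminus I$, choose $w_i\in\{x_i,\xi_i\}$ dividing $f$. For $i\notin\sigma$, put $w_i=x_i$. The product $w$ of the $w_i$ is locally ad-nilpotent, so it can be inverted. Define
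\[
R'=A_\hbar[w^{-1}]_0\big/\big(\hbar\theta_u: u\in\Hom(\Cl(X),\ZZ)\big) \, .
\]
For $i\notin I$, put $\tilde x_i=x_i$ if $w_i=x_i$, and $\tilde x_i=\xi_i^{-1}$ otherwise. With
\[
e^c=\prod_{i\in I}x_i^{c_i^+}\xi_i^{c_i^-}\prod_{i\notin I}\tilde x_i^{\,c_i} \, ,
\]
we have $A_\hbar[w^{-1}]=\bigoplus_{c\in\ZZ^d}e^c\,k[\hbar,\hbar\theta_1,\dotsc,\hbar\theta_d]$. Therefore
\[
R'=\bigoplus_{m\in M}e^{\iota(m)}\,k[\hbar]\otimes\Sym(N\otimes k) \, .
\]
Here $v\in N$ corresponds to an element $\vartheta_v$ with $\vartheta_{v_i}=\hbar\theta_i$ and $[\vartheta_v,e^{\iota(m)}]=\hbar\langle m,v\rangle e^{\iota(m)}$. The natural map $R\to R'$ of quantizations becomes an isomorphism after reducing modulo $\hbar$ and inverting $f$. So $P$ corresponds to a prime $P'$ of $\bar R'$, and $\widehat R_P=\widehat{R'}_{P'}$ by completeness.

Let $N_1$ be the saturated span of $\{v_i:i\in I\}$. Choose a splitting $N=N_1\oplus N_2$, with dual splitting $M=M_1\oplus M_2$. For $m\in M_2$, the element $e^{\iota(m)}$ involves only the commuting units $\tilde x_i$. Hence
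\[
R_2=\bigoplus_{m\in M_2}e^{\iota(m)}\,k[\hbar]\otimes\Sym(N_2\otimes k)
\]
is a subalgebra of $R'$ and a quantization. It commutes with $\hbar\theta_i$ for $i\in I$ and with $e^{\iota(m)}$ for $0\neq m\in M_1$. These elements generate $R'$ together with $R_2$. Their reductions lie in $P'$, because each involves some $x_i$ or $\xi_i$ with $i\in I$. Thus $\bar R_2\to\bar R'/P'$ is surjective.

Let $E$ be the microlocalization of $R_2$ at the preimage of $P'$. It maps to $\widehat{R'}_{P'}$, and the two reductions are local rings with the same residue field. So $L/\hbar L$ has finite length over $E$. By completeness, $L$ is finitely generated over $E$.

Let $\ep$ be a chamber of $I$. It is realized by some $m\in M_1$. For any $i\in I$, Lemma~\ref{lem:nil} applies to $t=e^{\iota(m)}$ and $\vartheta=\hbar\theta_i$, with $r=\langle m,v_i\rangle$. Hence $e^cL=0$ for a positive multiple $c$ of $\iota(m)$. Up to a power of $\hbar$, the element $e^{-c}e^c$ equals
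\[
\prod_{\ep_i=1}(\theta_i+1)\dotsm(\theta_i+c_i)\prod_{\ep_i=-1}\theta_i(\theta_i-1)\dotsm(\theta_i+c_i+1) \, .
\]
It follows that the $W$-module $L[\hbar^{-1}]$ is annihilated by $\fh(\ep,\ell)$ for large $\ell$. This holds for every chamber of $I$, and $K_0$ also acts by zero. Lemma~\ref{lem:unit} gives $L=0$, a contradiction.
\end{proof}

For the second part of Theorem~\ref{thm:char}, we need to know that the absence of torsion is inherited by each chart. Since $z^\ep$ is locally ad-nilpotent, the elements of $F$ killed by a power of $z^\ep$ form a graded submodule. The intersection of these submodules over all admissible $\ep$ is the largest $\fB$-torsion submodule of $F$.

\begin{lemma}\label{lem:local}
Suppose that $F\in\Ml$ has no nonzero $\fB$-torsion submodule. If $f\in(F_\sigma)_a$ and $(A_\sigma)_{-a}f=0$, then $f=0$.
\end{lemma}

\begin{proof}
Clearing denominators, we may represent $f$ by a homogeneous element of $F$. Proposition~\ref{prop:kernel}, applied to $Af$, gives $\ell$ with $(z^\ep)^\ell f=0$ in $F$ for all $\ep\in\cE(\sigma)$. Let $m'$ realize $\ep'\in\cE(\sigma')$. Let $\ep$ agree with $\ep'$ on $\sigma$ and equal $1$ elsewhere. Adding to $m'$ a large element of $\sigma^\vee\cap M$ that cuts out the face $\sigma\cap\sigma'$, we see that $\ep\in\cE(\sigma)$. Now $(z^{\ep'})^\ell(x^{\hsigma})^\ell$ is a left multiple of $(z^\ep)^\ell$. Thus $(x^{\hsigma})^\ell f$ lies in the largest $\fB$-torsion submodule of $F$, which is zero.
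\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Let $P$ be the generic point of a component of $\Ch(\tF)$, lying over $U_\sigma$. The microlocalization at $P$ of the Rees module of $\tF(U_\sigma)$ satisfies the hypotheses of Theorem~\ref{thm:micro}. So $P\in\Omega$, and (1) follows from Lemma~\ref{lem:free}.

Now assume that $F\neq0$ has no nonzero $\fB$-torsion submodule. For the assertion on good quotients, we must prove $\pi(\Ch(F)\cap Z)\subseteq\Ch(\tF)$. Write $B=A_\sigma$ and $Q=F_\sigma$, with filtrations $B^i$ and $Q^j$. The module $\gr Q$ is generated by finitely many of its components $(\gr Q)_a$. It therefore suffices to show that the support of each of them over $\gr B_0$ lies in that of $\gr Q_0$. Define a second filtration of the $B_0$-module $Q_a$ by
\[
Q_a^{[j]}=\{f\in Q_a: B^i_{-a}f\subseteq Q_0^{i+j}\text{ for all }i\} \, .
\]
It contains $Q_a^j$, so it is exhaustive. It is separated by Lemma~\ref{lem:local}. By construction, its associated graded module embeds in the finitely generated module $\Hom_{\gr B_0}(\gr B_{-a},\gr Q_0)$. Hence the filtration vanishes in low degrees, is good, and has support inside that of $\gr Q_0$. The support does not depend on the good filtration, which proves the inclusion.

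For the dimension, we adapt the argument of \cite[Proposition~5.9]{mstw}. By (1) and Lemma~\ref{lem:free}, the set $\Ch(F)\cap V$ has dimension $\dim\tF+d-n$. Suppose that this is less than $\dim F$. Let $F'$ be the largest submodule of $F$ of dimension less than $\dim F$. It is $T$-stable, hence graded. Every nonzero submodule of $F/F'$ has dimension $\dim F$. By the equidimensionality theorem of Kashiwara and Gabber (see \cite{smith}), so does every component of $\Ch(F/F')$. These components must miss $V$, so $F/F'$ is $\fB$-torsion by (1). Therefore $F$ embeds in
\[
\bigoplus_\ep F[(z^\ep)^{-1}]=\bigoplus_\ep F'[(z^\ep)^{-1}] \, ,
\]
where $\ep$ runs over the admissible vectors. For $g\in S$, every finitely generated submodule of $F'[g^{-1}]$ has dimension at most $\dim F'$ \cite[Lemma~5.8]{mstw}. The same is true for $g=z^\ep$, because a partial Fourier transform carries $z^\ep$ into $S$ and preserves Gelfand--Kirillov dimension. We obtain $\dim F\leq\dim F'$, a contradiction.
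\end{proof}

Call a coherent $\cD$-module holonomic if its dimension is at most $n$.

\begin{corollary}
The coherent $\cD$-modules are the $\tF$ with $F\in\Ml$ finitely generated. The holonomic ones are the $\tF$ with $F\in\Ml$ holonomic.
\end{corollary}

\begin{proof}
By adjunction, $\Gamma(\cF)$ has no nonzero $\fB$-torsion submodule. If $\cF$ is coherent, numerators of generators of the $\cF(U_\sigma)$ generate a finitely generated $F\subseteq\Gamma(\cF)$ with $\tF=\cF$. Now apply Theorem~\ref{thm:char}.
\end{proof}

\section{Twists and Other Quotients}

Fix $\lambda\in k^d$, and let $K_a^\lambda\subset W$ be generated by the $\theta_u-u\cdot\lambda-\langle u,a\rangle$. Replacing $K_a$ by $K_a^\lambda$ in \eqref{eq:euler} defines a category $\Mlam$. The rings $(A_\sigma)_0/(A_\sigma)_0K_0^\lambda$ form a sheaf $\cD^\lambda$ of twisted differential operators.

\begin{theorem}\label{thm:twist}
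The functor $F\mapsto\tF$ induces an equivalence from $\Mlam/\Btors$ to the category of $\cD^\lambda$-modules if and only if every circuit $c$ of $\Delta$ satisfies
\begin{equation}\label{eq:twist}
c\cdot\lambda\notin\sum_{c_i<0}|c_i|+\sum_i\NN\,|c_i| \, .
\end{equation}
In that case, Theorem~\ref{thm:char} also holds for $\Mlam$.
\end{theorem}

There is no condition when $X$ is simplicial. For the quadric cone, the excluded twists are those for which $\lambda_1+\lambda_2-\lambda_3-\lambda_4$ is an integer of absolute value at least $2$. Conditions of this shape govern simplicity in \cite{mvdb} and vanishing in \cite{mn}.

\begin{proof}
Assume \eqref{eq:twist}. We check Lemma~\ref{lem:unit} for $K_0^\lambda$. In its proof, we may take $c$ to be a circuit, since every relation is a positive combination of circuits with compatible signs. The maximal ideal $\fm$ contains both $\theta_c-c\cdot\lambda$ and $\theta_c-\sum c_iq_i$, so $c\cdot\lambda=\sum c_iq_i$. As $q_i\geq0$ for $c_i>0$ and $q_i\leq-1$ for $c_i<0$, this contradicts \eqref{eq:twist}. So the lemma holds. The proofs of Propositions~\ref{prop:kernel} and~\ref{prop:adjoint} and those of Section~5 now apply with $K_a^\lambda$ in place of $K_a$ and with $\vartheta_{v_i}=\hbar(\theta_i-\lambda_i)$.

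Conversely, suppose that \eqref{eq:twist} fails for a circuit $c$ supported in $\sigma$. There are then integers $\alpha_i\geq0$ for $c_i>0$ and $\alpha_i<0$ for $c_i<0$ with $\sum c_i\alpha_i=c\cdot\lambda$. Up to scalars, $c$ is the only relation on its support, so these integers extend to a point $\alpha\in\lambda+\iota(M\otimes k)$. In \eqref{eq:example}, replace the factors with $c_i=0$ by $x_i^{\alpha_i}k[x_i^{\pm1}]$, and give $x^{\alpha+q}$ degree $\bar q$. The resulting module $F$ lies in $\Mlam$ and is $\fB$-torsion by Lemma~\ref{lem:circuit}. However, $x^\alpha$ is a nonzero element of $(F_\sigma)_0$.
\end{proof}

Theorem~\ref{thm:micro} also applies on \'etale charts, which allows us to leave the toric setting. Let a diagonalizable group $H$ act on a smooth variety $Y$, with a good quotient $\gamma\colon Y\to X$ onto a variety. Call a point of $Y$ or $T^*Y$ \emph{stable} if its orbit is closed and its stabilizer is trivial. We assume that the points of $Y$ that are not stable have codimension at least two. This holds whenever $Y$ is the relative spectrum of a Cox sheaf of $X$ and is a smooth variety; see \cite[\S1.6]{adhl}. On an equivariant $\cD_Y$-module $F$, we require that $\Lie H$ act through its vector fields, and we set $\tF=(\gamma_*F)^H$.

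\begin{theorem}\label{thm:quot}
The category of $\cD_X$-modules is the quotient of the category of equivariant $\cD_Y$-modules by those whose coherent equivariant submodules have no stable point in their characteristic varieties. For coherent $F$, the variety $\Ch(\tF)$ is the closure of the geometric quotient of the set of stable points of $\Ch(F)$.
\end{theorem}

\begin{proof}
Let $y\in Y$ have a closed orbit, with stabilizer $G$. Luna's theorem \cite{luna} gives a smooth affine $G$-stable slice $Y'$ at $y$ with strongly \'etale maps $H\times^GY'\to Y$ and $Y'\to Y''=T_yY'$. The codimension hypothesis passes to $Y''$, since the points of $Y''$ that are not stable form a cone.

Diagonalize $Y''$ with coordinates $x_1,\dotsc,x_d$. Let $M\subseteq\ZZ^d$ be the lattice of invariant Laurent monomials, and let the $v_i$ be its coordinate functionals. A general point of $Y''$ has a closed orbit, so some $m\in M$ is positive on all $v_i$. A general point of $\{x_i=0\}$ has a closed orbit, so some $m$ vanishes on $v_i$ and is positive on the others. Such a point has trivial stabilizer, so $v_i$ is primitive. Thus the $v_i$ generate the distinct rays of a strictly convex cone $\sigma$, and $Y''\to Y''/\!/G=U_\sigma$ is the Cox construction. We have \'etale maps
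\[
X\longleftarrow X'=Y'/\!/G\longrightarrow U_\sigma \, ,
\]
and the varieties $X'$ cover $X$.

Let $Z\subset T^*Y$ be the zero fiber of the moment map. Invariant differential operators modulo the Lie algebra, and the quotient $Z/\!/H$, commute with strongly \'etale base change and are unchanged by induction from $G$ to $H$. The toric case therefore gives a filtered isomorphism $(\gamma_*\cD_Y)^H/(\Lie H)\cong\cD_X$ and a good quotient $\pi\colon Z\to T^*X$; compare \cite{schwarz,fl}. The proof of Proposition~\ref{prop:adjoint} applies to a finite cover of $X$ by affine open sets $U$, with $C^\sigma$ replaced by the direct image in $Y$ of the coinduced $\cD(\gamma^{-1}U)$-module. So $F\mapsto\tF$ is a quotient functor. Every equivariant module is the union of its coherent equivariant submodules, so the description of the kernel follows from the last assertion of the theorem.

By Luna's theorem, the stable points of $Z$ form a saturated open set which is a principal $H$-bundle over an open set $\Omega_X\subseteq T^*X$. As in Lemma~\ref{lem:free}, it remains to show that each component of $\Ch(\tF)$ meets $\Omega_X$. Good filtrations pull back along \'etale maps, so we may work with the generic point $P'\in T^*X'$ of a component for the pullback of $\tF$. Let $P$ be its image under the \'etale map $T^*X'\to T^*U_\sigma$. Through $\cD(U_\sigma)\to\cD(X')$, the microlocalization $L$ of the Rees module at $P'$ is a module over $\widehat R_P$. The residue field of $P'$ is finite over that of $P$, so $L/\hbar L$ has finite length over $\widehat R_P$. Theorem~\ref{thm:micro} gives $P\in\Omega$. The points above $\Omega$ are stable, and strongly \'etale maps and induction respect stability. Hence $P'$ maps into $\Omega_X$.
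\end{proof}

\end{document}
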